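\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Um}{\mathbf{U}}
\newcommand{\Vm}{\mathbf{V}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\Om}{\mathbf{O}}
\newcommand{\Idm}{\mathbf{I}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\fv}{\mathbf{f}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\qv}{\mathbf{q}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
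\newcommand{\zv}{\mathbf{z}}
\newcommand{\xiv}{\boldsymbol{\xi}}
\newcommand{\zetav}{\boldsymbol{\zeta}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\clip}{clip}

\title{A Short Proof of Exponential Concentration for Generalized Vector Approximate Message Passing with Rotationally Invariant Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vector approximate message passing (VAMP) and its generalized form (GVAMP) are iterative estimators for regression with rotationally invariant designs. Cademartori and Rush showed that empirical averages of their iterates concentrate exponentially fast around the values predicted by state evolution. We give a short, self-contained proof of this theorem. Following an idea that Li and Wei used for Gaussian matrices, we approximate the noise in each iterate by a combination of independent Gaussian vectors and keep track only of the length of the coefficient vector. The proof then consists of one uniform law of large numbers and one deterministic error recursion. In dimension $N$, the probability of an $\epsilon$-deviation at iteration $k$ is at most $C^{k+1}\exp(-N\epsilon^2/C^{k+1})$, which removes the factorials from the original bound. We also make two necessary corrections to the original statement, in its centering and in its initial precisions.
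\end{abstract}

\tableofcontents

\section{Introduction}

Approximate message passing (AMP) refers to a family of fast iterative estimators whose behavior in high dimensions can be predicted exactly \cite{DMM,BM}. We study it for the problem of recovering a signal $\xv_0\in\RR^N$ with i.i.d.\ entries from
\begin{equation}\label{eq:glm}
\yv=h(\zv_0,\wv),\qquad \zv_0=\Am\xv_0,
\end{equation}
where $\Am\in\RR^{M\times N}$ with $M<N$, the vector $\wv$ is noise, and $h$ acts entrywise. An important special case is the linear model
\begin{equation}\label{eq:lin}
\yv=\Am\xv_0+\wv,\qquad \wv\sim N(\mathbf 0,\gamma_w^{-1}\Idm).
\end{equation}
For designs with uniformly distributed singular vectors, VAMP \cite{RSF} handles \eqref{eq:lin} and GVAMP \cite{SRF} handles \eqref{eq:glm}. In both algorithms, the input to the denoiser behaves like a multiple of $\xv_0$ plus white Gaussian noise. Its parameters follow a scalar recursion called state evolution.

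Cademartori and Rush \cite[Theorem 1]{CR} gave a finite sample form of this statement. They bound the probability that an empirical average at iteration $k$ misses its prediction by $\epsilon$ or more by
\begin{equation}\label{eq:old}
C'C^{2k}(k!)^{16}\exp\Big(-\frac{c'N\epsilon^2}{c^{2k}(k!)^{22}}\Big).
\end{equation}
Their proof follows the joint law of all the iterates, through a simultaneous induction on seven families of tail bounds. We show that the joint law is not needed. This has two consequences.
\begin{itemize}
\item The proof becomes short. It treats VAMP and GVAMP together, and its only outside tools are Bernstein's inequality and Gaussian integration by parts.
\item The result becomes stronger. The factorials in \eqref{eq:old} disappear, so $k$ may be a small multiple of $\log N$. We need neither log-concavity nor the rule that stops the algorithm when a new iterate nearly lies in the span of the earlier ones.
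\end{itemize}
As printed, the theorem in \cite{CR} needs two corrections, which we explain in Remark~\ref{rem:repair}.

The idea is the following. Each product with a Haar matrix $\Vm$ or with $\Vm^T$ reveals one new direction, and that direction is close to a fresh Gaussian vector. Suppose we multiply a vector $\uv$ by $\Vm^T$, and $\uv$ is nearly orthogonal to the directions revealed by $\Vm$. Then $\Vm^T\uv$ nearly lies in the span of the directions revealed by $\Vm^T$, so it is close to a combination of Gaussian vectors whose coefficient vector has length $\norm{\uv}$. The Onsager correction supplies exactly this orthogonality. The coefficients are random, but all coefficient vectors of the same length give nearly the same empirical averages.

\subsection{Related Work}

The analysis of AMP by conditioning on past iterates comes from \cite{Bo,BM}, and was carried over to Haar matrices in \cite{RSF,Ta}. The role of divergence-free denoisers in producing orthogonality goes back to \cite{MP}. The proof in \cite{CR} builds on the finite sample analysis of Rush and Venkataramanan \cite{RV} for Gaussian designs.

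Our argument combines two known ideas. The first is due to Li and Wei \cite{LW22,LW24}, for Gaussian matrices. They write an AMP iterate as a signal term, plus a combination of independent Gaussian vectors with data-dependent weights, plus a residual, and they use estimates that are uniform in the weights. See also \cite{CSX}. Whether this method extends to the present algorithms was asked in \cite{CR}. The second idea is to reveal a Haar matrix one direction at a time, as in the Householder Dice of Lu \cite{Lu}. Our contribution is to combine the two for (G)VAMP, where the residual has a very simple form.

Other finite sample proofs compare the iterates with a Gaussian process that has a prescribed covariance across iterations. Reeves \cite{Re} gives a short coupling proof for Gaussian matrices, with constants that depend on the conditioning of this covariance. \c{C}akmak and Caire \cite{CC} use Householder Dice to obtain $L^p$ bounds for a fixed number of iterations with Haar matrices; see also \cite{CYFCL}. These results do not give \eqref{eq:old}. State evolutions with a gain in front of the signal, like ours, are familiar from asymptotic work such as \cite{TK,LAP}.

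\subsection{Notation}

For $\uv,\vv\in\RR^n$ we use the \emph{normalized} quantities
\[
\ip{\uv}=\frac1n\sum_{i=1}^n u_i,\qquad \ip{\uv,\vv}=\frac1n\sum_{i=1}^n u_iv_i,\qquad \norm{\uv}=\ip{\uv,\uv}^{1/2}.
\]
Boldface vectors are called unit or orthonormal with respect to this inner product. For short lists of scalars, $|\cdot|$ is the ordinary Euclidean norm. Scalar functions act on vectors entrywise. A function $\phi$ is in $\mathrm{PL}(2)$ if $|\phi(x)-\phi(x')|\le L_\phi(1+|x|+|x'|)|x-x'|$ for some $L_\phi$. The subexponential norm is $\norm{X}_{\psi_1}=\inf\{B>0:\E e^{|X|/B}\le2\}$.

The letter $C$ denotes a constant that may change from line to line. It depends only on $L_\phi$ and on the constants and distributions in Section~\ref{sec:assume}. In particular, it never depends on $N$, the iteration number or the accuracy.

\subsection{Outline}

Section~\ref{sec:alg} defines the algorithms and Section~\ref{sec:main} states the theorem. Section~\ref{sec:general} rewrites the algorithms as one general recursion and derives the theorem from a deterministic error bound, Lemma~\ref{lem:main}. Section~\ref{sec:conclusion} concludes. Lemma~\ref{lem:main} is proved in Section~\ref{sec:proof}, and the uniform law of large numbers in Section~\ref{sec:useful}.

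\section{Vector AMP and its Generalized Variant}\label{sec:alg}

Write $\Am=\Um\Sm\Vm^T$, where $\Um$ and $\Vm$ are square orthogonal matrices and $\Sm\in\RR^{M\times N}$ has diagonal $\sv=(s_1,\dots,s_M)$. Put $s_i=0$ for $i>M$. Define the Onsager correction and the precision update by
\[
\ext(\hat x,r,\alpha)=\frac{\hat x-\alpha r}{1-\alpha},\qquad \Gamma(\gamma,\alpha)=\clip\Big(\gamma\,\frac{1-\alpha}{\alpha}\Big),
\]
where $\clip$ is projection onto the relevant interval of Assumption 4 below. The user supplies scalar denoisers $g_{x1}$ and $g_{z1}$. A prime denotes the derivative in the first argument. Starting from $\rv_{10},\pv_{10},\gamma_{10},\tau_{10}$, iteration $k\ge0$ of GVAMP computes
\begin{align*}
\hat\xv_{1k}&=g_{x1}(\rv_{1k},\gamma_{1k}), & \hat\zv_{1k}&=g_{z1}(\pv_{1k},\tau_{1k},\yv),\\
\alpha_{1k}&=\clip\ip{g_{x1}'(\rv_{1k},\gamma_{1k})}, & \beta_{1k}&=\clip\ip{g_{z1}'(\pv_{1k},\tau_{1k},\yv)},\\
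\rv_{2k}&=\ext(\hat\xv_{1k},\rv_{1k},\alpha_{1k}), & \pv_{2k}&=\ext(\hat\zv_{1k},\pv_{1k},\beta_{1k}),\\
\gamma_{2k}&=\Gamma(\gamma_{1k},\alpha_{1k}), & \tau_{2k}&=\Gamma(\tau_{1k},\beta_{1k}),
\end{align*}
followed by the linear step
\begin{align*}
\hat\xv_{2k}&=(\tau_{2k}\Am^T\Am+\gamma_{2k}\Idm)^{-1}(\tau_{2k}\Am^T\pv_{2k}+\gamma_{2k}\rv_{2k}), & \hat\zv_{2k}&=\Am\hat\xv_{2k},\\
\alpha_{2k}&=\clip\frac1N\sum_{i=1}^N\frac{\gamma_{2k}}{\tau_{2k}s_i^2+\gamma_{2k}}, & \beta_{2k}&=\clip\frac1M\sum_{i=1}^M\frac{\tau_{2k}s_i^2}{\tau_{2k}s_i^2+\gamma_{2k}},\\
\rv_{1(k+1)}&=\ext(\hat\xv_{2k},\rv_{2k},\alpha_{2k}), & \pv_{1(k+1)}&=\ext(\hat\zv_{2k},\pv_{2k},\beta_{2k}),\\
\gamma_{1(k+1)}&=\Gamma(\gamma_{2k},\alpha_{2k}), & \tau_{1(k+1)}&=\Gamma(\tau_{2k},\beta_{2k}).
\end{align*}
We call the left column the input channel and the right column the output channel. VAMP is the left column alone, with $\pv_{2k}=\yv$ and $\tau_{2k}=\gamma_w$ for all $k$.

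\section{Main Result}\label{sec:main}

\subsection{Assumptions for the Main Result}\label{sec:assume}

We keep the numbering of \cite{CR}, whose Assumption 2 (log-concavity) is not needed. Fix a constant $L\ge1$. Barred scalars and the parameters $\mu,\nu,\sigma,\rho$ belong to the state evolution of Section~\ref{sec:SE}. Assumptions 3--5 are required only up to the iteration under study.

\medskip\noindent\textbf{Assumption 0.} The ratio $\delta=M/N$ is fixed. The \emph{data} $\xv_0,\wv,\rv^\init,\pv^\init,\sv$ are independent vectors with i.i.d.\ entries, distributed as $X_0,W,R^\init,P^\init,S$. The first four variables are subgaussian, $0\le S\le s_{\max}$, and neither $X_0$ nor $S$ is almost surely zero. For fixed numbers $\mu_{10},\nu_{10}$,
\[
\rv_{10}=\mu_{10}\xv_0+\Vm\rv^\init,\qquad \pv_{10}=\nu_{10}\zv_0+\Um\pv^\init .
\]
The initialization of \cite{CR} is the case $\mu_{10}=\nu_{10}=0$. The initial precisions are deterministic, and $|\gamma_{10}-\bar\gamma_{10}|+|\tau_{10}-\bar\tau_{10}|\le L/\sqrt N$.

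\medskip\noindent\textbf{Assumption 1.} For GVAMP, $\Um$ and $\Vm$ are independent Haar matrices, independent of the data. For VAMP, $\Vm$ is Haar and independent of the data, $\Um$ is arbitrary, and \eqref{eq:lin} holds with $\wv$ independent of everything else.

\medskip\noindent\textbf{Assumption 3.} The denoisers and their derivatives are uniformly Lipschitz, in the following sense. Let $F(x,\gamma)$ be $g_{x1}$ or $g_{x1}'$. Whenever $|\gamma-\bar\gamma_{1k}|\le1/L$,
\[
|F(x,\gamma)-F(x',\bar\gamma_{1k})|\le L|x-x'|+L(1+|x'|)\,|\gamma-\bar\gamma_{1k}|,\qquad |F(0,\bar\gamma_{1k})|\le L .
\]
The same holds at $\bar\tau_{1k}$ for $g_{z1}(p,\tau,h(z,w))$ and $g_{z1}'(p,\tau,h(z,w))$, with $x=(p,z,w)$.

\medskip\noindent\textbf{Assumption 4.} The precisions are kept in fixed compact subintervals of $(0,\infty)$. The divergences $\alpha,\beta$ are clipped to a fixed compact subinterval of $(0,1)$. As in \cite[Condition 6]{CR}, this interval contains their state evolution values $\bar\alpha,\bar\beta$.

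\medskip\noindent\textbf{Assumption 5.} The gains $\mu,\nu$ lie in $[-L,L]$, and the noise levels $\sigma,\rho$ lie in $\{0\}\cup[1/L,L]$.

\begin{rem}
Over any finite range of iterations, Assumption 5 holds for some $L$. Its only purpose is to make the constants uniform in $k$. For the same purpose, \cite{CR} requires the state evolution to stay bounded and stops the algorithm once a noise variance, or its conditional variance given the earlier iterates, drops below a threshold. We make no assumption on conditional variances.
\end{rem}

\subsection{Main Result}

\begin{theorem}[VAMP and GVAMP concentration]\label{thm:main}
Let the assumptions above hold and let $\phi:\RR^2\to\RR$ be in $\mathrm{PL}(2)$. There is a constant $C$ such that, for both algorithms and for all $N$, $k\ge0$ and $\epsilon\in(0,1)$,
\begin{equation}\label{eq:main}
\P\Big(\Big|\frac1N\sum_{i=1}^N\phi([\hat\xv_{1k}]_i,[\xv_0]_i)-\E\phi(\hat X_{1k},X_0)\Big|\ge\epsilon\Big)\le C^{k+1}\exp\Big(-\frac{N\epsilon^2}{C^{k+1}}\Big).
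\end{equation}
Here $\hat X_{1k}=g_{x1}(\mu_{1k}X_0+\sigma_{1k}Z,\bar\gamma_{1k})$, with $Z\sim N(0,1)$ independent of $X_0$. In particular, the bound \eqref{eq:old} holds.
\end{theorem}

\begin{rem}\label{rem:repair}
Theorem~\ref{thm:main} departs from the February 2023 statement of \cite[Theorem 1]{CR} in two places. Both changes are forced.

\emph{(i) The gain.} The printed statement has $X_0+\sigma_{1k}Z$ in place of $\mu_{1k}X_0+\sigma_{1k}Z$. Take its initialization, with $X_0,R^\init\sim N(0,1)$, $g_{x1}(r,\gamma)=\gamma r/(1+\gamma)$, $\gamma_{10}=1$ and $\phi(x,x')=xx'$. At $k=0$ the average is $\ip{\Vm\rv^\init,\xv_0}/2$, which is symmetric about $0$, whereas the printed center is $1/2$. For GVAMP the gain can also differ from $1$ at later iterations. If $h(z,w)=2z+w$ and $g_{z1}(p,\tau,y)=(p+y)/2$, then $\pv_{2k}=\yv$ and $\mu_{1(k+1)}=2$. A sequence can concentrate at only one value, so our center agrees with the printed one whenever the printed inequality is true. For VAMP, $\mu_{1k}=1$ for all $k\ge1$.

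\emph{(ii) The initial precisions.} In \cite{CR} these are only assumed to converge. In the first example above, take instead $\gamma_{10}=1+N^{-1/4}$ and $\phi(x,x')=x^2$. The average then has a bias of order $N^{-1/4}$, which contradicts \eqref{eq:old} when $\epsilon$ is a small multiple of $N^{-1/4}$. If no rate is assumed, our proof still gives \eqref{eq:main} for all $\epsilon\ge C^{k+1}(|\gamma_{10}-\bar\gamma_{10}|+|\tau_{10}-\bar\tau_{10}|)$.
\end{rem}

\subsection{State Evolution}\label{sec:SE}

Put $\kappa_\inn^2=\E X_0^2$ and $\kappa_\out^2=\E S^2\,\E X_0^2$. Let $Z,Z'\sim N(0,1)$, $\tilde X\sim N(0,\kappa_\inn^2)$ and $Z_0\sim N(0,\kappa_\out^2)$ be independent of each other and of $X_0,W,S$. We write $\reg(Y\mid X)=(\mu,\sigma)$ for the regression coefficient and residual size,
\[
\mu=\frac{\E[XY]}{\E X^2},\qquad \sigma=\big(\E(Y-\mu X)^2\big)^{1/2}.
\]
A subscript ``in'' on $\E$ or $\reg$ means that $S$ is replaced by $0$ with probability $1-\delta$, independently of everything else.

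Start from $\mu_{10},\nu_{10},\bar\gamma_{10},\bar\tau_{10}$, with $\sigma_{10}^2=\E(R^\init)^2$ and $\rho_{10}^2=\E(P^\init)^2$. The barred precisions are updated by $\Gamma$, as in the algorithm, and
\begin{align*}
R_{1k}&=\mu_{1k}X_0+\sigma_{1k}Z, & P_{1k}&=\nu_{1k}Z_0+\rho_{1k}Z',\\
\hat X_{1k}&=g_{x1}(R_{1k},\bar\gamma_{1k}), & \hat Z_{1k}&=g_{z1}(P_{1k},\bar\tau_{1k},h(Z_0,W)),\\
\bar\alpha_{1k}&=\E g_{x1}'(R_{1k},\bar\gamma_{1k}), & \bar\beta_{1k}&=\E g_{z1}'(P_{1k},\bar\tau_{1k},h(Z_0,W)),\\[4pt]
R_{2k}&=\mu_{2k}\tilde X+\sigma_{2k}Z, & P_{2k}&=\nu_{2k}S\tilde X+\rho_{2k}Z',\\
\hat X_{2k}&=\frac{\bar\tau_{2k}SP_{2k}+\bar\gamma_{2k}R_{2k}}{\bar\tau_{2k}S^2+\bar\gamma_{2k}}, & \hat Z_{2k}&=S\hat X_{2k},\\
\bar\alpha_{2k}&=\E_\inn\frac{\bar\gamma_{2k}}{\bar\tau_{2k}S^2+\bar\gamma_{2k}}, & \bar\beta_{2k}&=\E\frac{\bar\tau_{2k}S^2}{\bar\tau_{2k}S^2+\bar\gamma_{2k}}.
\end{align*}
Each pair of gain and noise level comes from regressing the corrected output on the signal:
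\begin{align*}
(\mu_{2k},\sigma_{2k})&=\reg\big(\ext(\hat X_{1k},R_{1k},\bar\alpha_{1k})\mid X_0\big),\\
(\nu_{2k},\rho_{2k})&=\reg\big(\ext(\hat Z_{1k},P_{1k},\bar\beta_{1k})\mid Z_0\big),\\
(\mu_{1(k+1)},\sigma_{1(k+1)})&=\reg_\inn\big(\ext(\hat X_{2k},R_{2k},\bar\alpha_{2k})\mid \tilde X\big),\\
(\nu_{1(k+1)},\rho_{1(k+1)})&=\reg\big(\ext(\hat Z_{2k},P_{2k},\bar\beta_{2k})\mid S\tilde X\big).
\end{align*}
Since $\E_\inn[\hat X_{2k}\tilde X]=\kappa_\inn^2\big((1-\bar\alpha_{2k})\nu_{2k}+\bar\alpha_{2k}\mu_{2k}\big)$, we always have $\mu_{1(k+1)}=\nu_{2k}$.

For VAMP, drop the output updates and fix $\nu_{2k}=1$, $\rho_{2k}^2=1/\gamma_w$ and $\bar\tau_{2k}=\gamma_w$. Then $\mu_{1k}=1$ for $k\ge1$. Let $\varsigma_k^2=\E(R_{2k}-\tilde X)^2$. Whenever $\mu_{1k}=1$, expanding the squares and integrating by parts gives
\[
\varsigma_k^2=\frac{\E(\hat X_{1k}-X_0)^2-\bar\alpha_{1k}^2\sigma_{1k}^2}{(1-\bar\alpha_{1k})^2},\qquad
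\sigma_{1(k+1)}^2=\frac{\E_\inn(\hat X_{2k}-\tilde X)^2-\bar\alpha_{2k}^2\varsigma_k^2}{(1-\bar\alpha_{2k})^2}.
\]
This is the usual VAMP recursion of \cite{RSF,CR}.

\section{A General Concentration Result}\label{sec:general}

\subsection{The General Recursion}

In the bases given by $\Vm$ and $\Um$, the linear step also acts entrywise. We can therefore treat both halves of an iteration alike. Index them by $t$ and rename the variables in each channel $j\in\{\inn,\out\}$ as follows.
\begin{center}
\begin{tabular}{llccccccc}
\toprule
$t$ & $j$ & $\qv_t^j$ & $\vv_t^j$ & $\cv_t^j$ & $\Om_t^j$ & $\lambda_t^j$ & $d_t^j$ & $(a_t^j,b_t^j)$\\
\midrule
$2k$ & in & $\rv_{1k}$ & $\rv_{2k}$ & $\xv_0$ & $\Vm$ & $\gamma_{1k}$ & $\alpha_{1k}$ & $(\mu_{1k},\sigma_{1k})$\\
$2k$ & out & $\pv_{1k}$ & $\pv_{2k}$ & $\zv_0$ & $\Um$ & $\tau_{1k}$ & $\beta_{1k}$ & $(\nu_{1k},\rho_{1k})$\\
$2k+1$ & in & $\Vm^T\rv_{2k}$ & $\Vm^T\rv_{1(k+1)}$ & $\Vm^T\xv_0$ & $\Vm^T$ & $\gamma_{2k}$ & $\alpha_{2k}$ & $(\mu_{2k},\sigma_{2k})$\\
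$2k+1$ & out & $\Um^T\pv_{2k}$ & $\Um^T\pv_{1(k+1)}$ & $\Um^T\zv_0$ & $\Um^T$ & $\tau_{2k}$ & $\beta_{2k}$ & $(\nu_{2k},\rho_{2k})$\\
\bottomrule
\end{tabular}
\end{center}
The last two rows with $k=-1$ define $\vv_{-1}$ and $\cv_{-1}$. The state evolution values of $\lambda_t,d_t$ are written $\bar\lambda_t,\bar d_t$. For $q=(q^\inn,q^\out)$, $c=(c^\inn,c^\out)$ and $\lambda=(\gamma,\tau)$, define $f_t^j(q,c,w,s,\lambda)$ by
\begin{align*}
t\text{ even:}\quad f_t^\inn&=g_{x1}(q^\inn,\gamma), & f_t^\out&=g_{z1}(q^\out,\tau,h(c^\out,w)),\\
t\text{ odd:}\quad f_t^\inn&=\frac{\tau s\,q^\out+\gamma\,q^\inn}{\tau s^2+\gamma}, & f_t^\out&=s\,f_t^\inn .
\end{align*}
Let $\partial f_t^j$ be the derivative in $q^j$. Let $\fv_t^j$ and $\partial\fv_t^j$ be the vectors obtained by evaluating these functions entrywise at $(\qv_t,\cv_t,\wv,\sv,\lambda_t)$. Here vectors are truncated or padded with zeros to the length of channel $j$, which increases norms by a factor of at most $\delta^{-1/2}$. From now on we omit $j$ in statements that hold in each channel. The algorithm reads
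\begin{equation}\label{eq:rec}
d_t=\clip\ip{\partial\fv_t},\qquad \vv_t=\ext(\fv_t,\qv_t,d_t),\qquad \lambda_{t+1}=\Gamma(\lambda_t,d_t),\qquad \qv_{t+1}=\Om_{t+1}\vv_t ,
\end{equation}
and the signals satisfy $\cv_{t+1}=\Om_{t+1}\cv_t$ and $\cv_1^\out=\Sm\cv_1^\inn$.

For $F\in\{f_t^j,\partial f_t^j\}$ and precisions with $|\lambda-\bar\lambda_t|\le1/L$, we have
\begin{equation}\label{eq:lip}
\begin{split}
|F(q,c,w,s,\lambda)-F(q',c',w,s,\bar\lambda_t)|&\le C|(q-q',c-c')|+C\big(1+|(q',c',w)|\big)|\lambda-\bar\lambda_t|,\\
|F(q,c,w,s,\bar\lambda_t)|&\le C\big(1+|(q,c,w)|\big).
\end{split}
\end{equation}
For even $t$ this follows from Assumption 3. For odd $t$, the function $f_t^j$ is linear in $q$, with coefficients that are smooth on the compact range of $(s,\lambda)$.

For VAMP the output channel is not iterated. It only supplies, at odd $t$, the vector $\qv_t^\out=\cv_t^\out+\Um^T\wv$ and the constant $\lambda_t^\out=\gamma_w$. All constructions involving $\Om_t^\out$ are omitted. The vector $\Um^T\wv$ has law $N(\mathbf 0,\gamma_w^{-1}\Idm)$ and is independent of $\Vm$ and the other data, so we let it replace $\wv$ in the data.

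\subsection{Gaussian Directions}

Fix a horizon $T=2k$ with $T+2\le M$. Up to time $T$, the recursion uses $\Vm$ and $\Um$ only through a sequence of products. The first two are $\cv_1^\inn=\Vm^T\xv_0$ and $\cv_0^\out=\Um(\Sm\cv_1^\inn)$, which both get the label $*$. Then come the products $\qv_\ell=\Om_\ell\vv_{\ell-1}$, labeled $\ell=0,\dots,T$. In each product, the vector being multiplied is a function of the data and the earlier products.

We let $*$ precede $0$, and count it as odd in the input channel and even in the output channel. Writing $t\equiv\ell$ for equal parity, product $\ell$ then uses the matrix $\Om_t$ with $t\equiv\ell$.

\begin{lem}\label{lem:frames}
On an enlarged probability space, each channel has vectors $\ev_{t,\ell}$ and $\xiv_\ell$, for $\ell\in\{*,0,\dots,T\}$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each $t$ the $\ev_{t,\ell}$ are orthonormal, and $\ev_{t+1,\ell}=\Om_{t+1}\ev_{t,\ell}$, so they depend on $t$ only through its parity. Moreover $\cv_t=\norm{\cv_t}\ev_{t,*}$, and $\vv_t\in\operatorname{span}\{\ev_{t,\ell}:\ell\le t+1\}$ for $-1\le t<T$.
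\item The entries of all the $\xiv_\ell$, in both channels, are i.i.d.\ $N(0,1)$ and independent of the data.
\item If $t\equiv\ell$ and $0<\eta\le1$, then $\P(\norm{\ev_{t,\ell}-\xiv_\ell}>\eta)\le2^{T+2}e^{-M\eta^2/C}$.
\end{enumerate}
\end{lem}

\begin{proof}
We build the vectors in the order of the products. The \emph{history} consists of the data and everything constructed so far. Call an isometry between two subspaces \emph{uniform} if its matrix in orthonormal bases is Haar. We maintain two properties. First, the history determines the earlier products. Second, given the history, $\Vm$ and $\Um$ act as independent uniform isometries between the orthogonal complements of the $\ev$ vectors constructed so far. Both hold at the start, by Assumption 1.

Consider product $\ell$ in a channel of dimension $n$, and let $m\le T+1$ be the number of earlier products in that channel. The product is $\Om_t\uv$, where $t\equiv\ell$ and the history determines $\uv$. Let $\ev_{t-1,\ell}$ be the normalized component of $\uv$ orthogonal to the earlier $\ev_{t-1,\ell'}$. If that component is zero, choose measurably any unit vector orthogonal to them. Put $\ev_{t,\ell}=\Om_t\ev_{t-1,\ell}$. This determines $\Om_t\uv$ and gives (a).

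If $Q$ is a uniform isometry and $\ev$ is a fixed unit vector, then $Q\ev$ is uniform on the unit sphere of the range. Given $Q\ev$, the restriction of $Q$ to $\ev^\perp$ is again uniform, because precomposing $Q$ with an orthogonal map that fixes $\ev$ changes neither its law nor $Q\ev$. The inverse of a uniform isometry is also uniform. Hence the second property persists. Also, given the previous history, $\ev_{t,\ell}$ is uniform among the unit vectors orthogonal to the earlier $\ev_{t,\ell'}$.

Now draw $\chi\ge0$ with $\chi^2\sim\chi^2_{n-m}$ and $y\sim N(0,\Idm_m)$, independently of each other and of everything else. Set
\[
\xiv_\ell=\frac1{\sqrt n}\Big(\chi\,\ev_{t,\ell}+\sum_{\ell'<\ell}y_{\ell'}\ev_{t,\ell'}\Big).
\]
Given the previous history, the two terms are independent standard Gaussian vectors on complementary orthogonal subspaces. Thus $\xiv_\ell$ is conditionally $N(\mathbf 0,\Idm_n)$, which proves (b). The triangle inequality gives
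\[
\norm{\xiv_\ell-\ev_{t,\ell}}\le\big|\norm{\xiv_\ell}-1\big|+2|y|/\sqrt n .
\]
Part (c) follows by applying Bernstein's inequality \eqref{eq:bern} to $\norm{\xiv_\ell}^2$ and Markov's inequality to $e^{|y|^2/4}$, whose mean is $2^{m/2}$.
\end{proof}

\subsection{General Algorithm Concentration}

We now define the vectors with which the iterates will be compared. The ideal signals are
\[
(\bar\cv_t^\inn,\bar\cv_t^\out)=(\xv_0,\ \kappa_\out\xiv_*^\out)\quad(t\text{ even}),\qquad
(\bar\cv_t^\inn,\bar\cv_t^\out)=(\kappa_\inn\xiv_*^\inn,\ \kappa_\inn\Sm\xiv_*^\inn)\quad(t\text{ odd}).
\]
Let $I_t=\{\ell:0\le\ell\le t,\ \ell\equiv t\}$. Let $\Theta_t$ be the set of pairs $\theta=(\theta^\inn,\theta^\out)$ of Euclidean unit vectors in $\RR^{I_t}$. For $\theta\in\Theta_t$, put in each channel
\[
\zetav_t(\theta)=\sum_{\ell\in I_t}\theta_\ell\,\xiv_\ell,\qquad \bar\qv_t(\theta)=a_t\bar\cv_t+b_t\zetav_t(\theta).
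\]
For VAMP, take $\zetav_t^\out=\sqrt{\gamma_w}\,\Um^T\wv$ instead. Let $\bar\fv_t(\theta)$ and $\partial\bar\fv_t(\theta)$ be the values of $f_t$ and $\partial f_t$ at $(\bar\qv_t(\theta),\bar\cv_t,\wv,\sv,\bar\lambda_t)$. Finally, remove the signal component from the real and ideal outputs:
\[
\uv_t=\vv_t-a_{t+1}\cv_t,\qquad \bar\uv_t(\theta)=\ext\big(\bar\fv_t(\theta),\bar\qv_t(\theta),\bar d_t\big)-a_{t+1}\bar\cv_t .
\]
At $t=-1$ there is no $\theta$. We set $\bar\uv_{-1}=\uv_{-1}$, which is $\rv^\init$ or $\pv^\init$ according to the channel.

The next lemma contains all the remaining probability in the proof. We write $\kappa$ for $\kappa_\inn$ or $\kappa_\out$, according to the channel.

\begin{lem}\label{lem:event}
Let $0<\eta\le1$. With probability at least $1-C^{T+1}\exp\big(-N\eta^2/(C(T+1)^2)\big)$, the following hold simultaneously for all $\theta$.
\begin{enumerate}[label=(\alph*)]
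\item $\norm{\ev_{t,\ell}-\xiv_\ell}\le\eta$ whenever $t\equiv\ell$.
\item $\norm{\cv_t-\bar\cv_t}+\norm{\kappa\ev_{t,*}-\bar\cv_t}\le C\eta$ for all $t$.
\item $|\ip{\partial\bar\fv_t}-\bar d_t|\le\eta$ and $\norm{\bar\qv_t}+\norm{\bar\cv_t}+\norm{\wv}\le C$, for $0\le t\le T$.
\item $|\ip{\bar\uv_t,\bar\cv_t}|\le\eta$, $\ |\ip{\bar\uv_t,\xiv_\ell}|\le\eta$ for $\ell\in I_t$, and $\big|\norm{\bar\uv_t}-b_{t+1}\big|\le L\eta$, for $-1\le t<T$.
\item $|\ip{\phi(\bar\fv_T^\inn,\xv_0)}-\E\phi(\hat X_{1k},X_0)|\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Lemma~\ref{lem:frames}(c) with a union bound.

\emph{Means.} For fixed $\theta$, the vectors $\zetav_t^\inn$ and $\zetav_t^\out$ are independent standard Gaussian vectors, independent of $\bar\cv_t$ and of the other arguments of $f_t$. So the entries of the ideal vectors have the laws in Section~\ref{sec:SE}. In the input channel, the $N-M$ entries with $s_i=0$ account for $\E_\inn$. The definition of the state evolution therefore gives
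\begin{gather*}
\E\ip{\partial\bar\fv_t}=\bar d_t,\qquad \E\ip{\bar\uv_t,\bar\cv_t}=0,\qquad \E\norm{\bar\uv_t}^2=b_{t+1}^2,\qquad \E\ip{\phi(\bar\fv_T^\inn,\xv_0)}=\E\phi(\hat X_{1k},X_0),\\
\E\norm{\bar\cv_t}^2=\kappa^2,\qquad \E\norm{\bar\qv_t}^2=a_t^2\kappa^2+b_t^2,\qquad \E\norm{\wv}^2=\E W^2 .
\end{gather*}
At $t=-1$, the identity $\E\ip{\bar\uv_t,\bar\cv_t}=0$ holds because $\xiv_*^\inn$ is centered and independent of the data. For $\ell\in I_t$, Gaussian integration by parts in the entries of $\xiv_\ell$ gives the Onsager cancellation
\begin{equation}\label{eq:stein}
\E\ip{\bar\uv_t,\xiv_\ell}=b_t\theta_\ell\,\frac{\E\ip{\partial\bar\fv_t}-\bar d_t}{1-\bar d_t}=0 .
\end{equation}

\emph{Deviations.} We have listed $O((T+1)^2)$ averages. Let $Y_i$ collect the $i$th entries of the data and of all the $\xiv_\ell^j$. The $Y_i$ are independent, and each has at most $2T+9$ coordinates, all subgaussian. By \eqref{eq:lip} and Assumptions 4 and 5, the $i$th entry of every ideal vector is a function of $(\theta,Y_i)$ that is bounded by $C(1+|Y_i|)$ and is $C|Y_i|$-Lipschitz in $\theta$. We may assume $\phi(0)=0$. Then the $i$th term of each average has both its size and its Lipschitz constant in $\theta$ bounded by $H_i=C(1+|Y_i|^2)$, and $\norm{H_i}_{\psi_1}\le C(T+1)$. Apply Lemma~\ref{lem:uniform} with $D\le T+2$ and take a union bound. With the stated probability, every average is within $\eta$ of its mean for all $\theta$.

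This gives (c), (e) and the first two bounds in (d). If $b_{t+1}\ge1/L$, the third bound follows from $|x-b|\le|x^2-b^2|/b$. If $b_{t+1}=0$, then $\bar\uv_t(\theta)=\mathbf 0$ almost surely for each $\theta$, and hence for all $\theta$ at once by continuity.

\emph{Signals.} In the input channel, $\cv_0=\bar\cv_0$. Thus $\norm{\cv_t}=\norm{\bar\cv_0}$ is within $C\eta$ of $\kappa$, and so $\norm{\cv_t-\kappa\ev_{t,*}}\le C\eta$ for all $t$. This proves (b) for even $t$. For odd $t$, use in addition $\bar\cv_t=\kappa\xiv_*$ and (a). In the output channel, start instead from $\cv_1^\out-\bar\cv_1^\out=\Sm(\cv_1^\inn-\bar\cv_1^\inn)$, which has norm at most $C\eta$, and repeat the argument with the parities exchanged.
\end{proof}

We measure the error at time $t$ by the single number
\[
\Delta_t=|\lambda_t-\bar\lambda_t|+\min_{\theta\in\Theta_t}\max_j\norm{\qv_t^j-\bar\qv_t^j(\theta)},
\]
where $\lambda_t=(\lambda_t^\inn,\lambda_t^\out)$. The minimizing $\theta$ is random. This causes no difficulty, because Lemma~\ref{lem:event} holds for all $\theta$ at once.

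\begin{lem}\label{lem:main}
There is a constant $K\ge1$ with the following property. Put $\eta'=\sqrt{T+1}\,\eta$, and suppose that $|\lambda_0-\bar\lambda_0|\le\eta$ and $K^{T+1}\eta'\le1/L$. Then, on the event of Lemma~\ref{lem:event},
\[
\Delta_t\le K^{t+1}\eta'\qquad\text{for }0\le t\le T .
\]
\end{lem}

The proof is deterministic and is given in Section~\ref{sec:proof}.

\subsection{Theorem~\ref{thm:main} Proof}

Let $T=2k$ and $\eta=\epsilon/K_1^{k+1}$. Take the constant $K_1$ large enough that $K^{T+1}\eta'\le1/L$ for every $k$; we enlarge it once more below. If $T+2>M$ or $|\lambda_0-\bar\lambda_0|>\eta$, then $N\eta^2\le C(k+1)$ by Assumption 0. In that case the right side of \eqref{eq:main} exceeds $1$ once its constant is large enough.

Otherwise, work on the event of Lemma~\ref{lem:event}, where Lemma~\ref{lem:main} applies. Let $\theta$ attain the minimum in $\Delta_T$. Assumption 3 and Lemma~\ref{lem:event}(c) give
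\[
\norm{\hat\xv_{1k}-\bar\fv_T^\inn(\theta)}\le C\Delta_T,\qquad \norm{\hat\xv_{1k}}+\norm{\bar\fv_T^\inn(\theta)}+\norm{\xv_0}\le C .
\]
By the $\mathrm{PL}(2)$ property, the Cauchy--Schwarz inequality and Lemma~\ref{lem:event}(e),
\[
\big|\ip{\phi(\hat\xv_{1k},\xv_0)}-\E\phi(\hat X_{1k},X_0)\big|\le C\Delta_T+\eta\le CK^{2k+1}\sqrt{2k+1}\,\eta .
\]
This is less than $\epsilon$ when $K_1$ is large enough. The event fails with probability at most
\[
C^{2k+1}\exp\Big(-\frac{N\epsilon^2}{C(2k+1)^2K_1^{2k+2}}\Big),
\]
which gives \eqref{eq:main} after enlarging $C$. \qed

\subsection{Lemma~\ref{lem:main} Proof Discussion}

Three features account for the difference in length from \cite{CR}.

\textbf{(1)} We never identify $\theta$. Doing so amounts to finding the covariances between different iterations. In \cite{CR} this requires inverses of Gram matrices and lower bounds on conditional variances. Here the iterates may even be linearly dependent.

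\textbf{(2)} All tail bounds are applied once, to vectors with independent entries, before the induction begins. The induction only propagates the number $\Delta_t$. By Bessel's inequality, each step multiplies the old error by a constant that does not depend on $t$. This is why no factorials appear.

\textbf{(3)} The signal is simply the first direction revealed in each channel. The dependence of $\yv$ on $\Am$ therefore needs no matrix-valued version of the recursion.

\section{Conclusion and Future Work}\label{sec:conclusion}

We have proved exponential concentration for VAMP and GVAMP without following the joint law of their iterates. The bound is informative for up to a small multiple of $\log N$ iterations. This limit comes from the constant in the error recursion \eqref{eq:recursion}, which we have not tried to make small. It would be interesting to find models in which a refined recursion contracts, since this might allow polynomially many iterations, as in \cite{LW22}. Another natural goal is to cover denoisers such as soft thresholding, whose derivatives are not Lipschitz.

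\section{Proof of Lemma~\ref{lem:main}}\label{sec:proof}

Put $\Delta_{-1}=0$. We show that there is a constant $C_0\ge1$ such that, for $-1\le t<T$,
\begin{equation}\label{eq:recursion}
\Delta_t\le1/L\quad\Longrightarrow\quad\Delta_{t+1}\le C_0(\Delta_t+\eta').
\end{equation}
The lemma then follows by induction, with $K=2C_0$. Let $\theta$ attain the minimum in $\Delta_t$, and evaluate all ideal vectors at time $t$ at this $\theta$. Letters (a)--(d) refer to Lemma~\ref{lem:event}.

\subsection{The Denoising Step}

We claim that
\begin{equation}\label{eq:denoise}
|\lambda_{t+1}-\bar\lambda_{t+1}|+\norm{\uv_t-\bar\uv_t}\le C(\Delta_t+\eta).
\end{equation}
For $t=-1$ this holds by hypothesis, since $\uv_{-1}=\bar\uv_{-1}$. For $t\ge0$, the bounds \eqref{eq:lip}, (b) and (c) give
\[
\norm{\fv_t-\bar\fv_t}+\norm{\partial\fv_t-\partial\bar\fv_t}\le C(\Delta_t+\eta),\qquad \norm{\bar\fv_t}\le C .
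\]
Clipping is $1$-Lipschitz and fixes $\bar d_t$, so (c) yields $|d_t-\bar d_t|\le C(\Delta_t+\eta)$. The map $\Gamma$ is Lipschitz on the ranges in Assumption 4, which bounds the first term of \eqref{eq:denoise}. The second term is bounded by the identity
\[
\uv_t-\bar\uv_t=\frac{(\fv_t-\bar\fv_t)-d_t(\qv_t-\bar\qv_t)}{1-d_t}+\frac{(d_t-\bar d_t)(\bar\fv_t-\bar\qv_t)}{(1-d_t)(1-\bar d_t)}-a_{t+1}(\cv_t-\bar\cv_t).
\]

\subsection{The Rotation Step}

Fix a channel. By Lemma~\ref{lem:frames}(a), $\uv_t=\sum_{\ell\le t+1}\omega_\ell\,\ev_{t,\ell}$ with $\omega_\ell=\ip{\uv_t,\ev_{t,\ell}}$, and
\begin{equation}\label{eq:expand}
\qv_{t+1}-a_{t+1}\cv_{t+1}=\Om_{t+1}\uv_t=\sum_{\ell\le t+1}\omega_\ell\,\ev_{t+1,\ell}.
\end{equation}
Split $\omega$ into the part $\omega'$ indexed by $\{*\}\cup I_t$ and the part $\omega''$ indexed by $I_{t+1}$. Each part has at most $T+1$ entries.

\emph{The part $\omega'$ is small.} By (d), $\norm{\bar\uv_t}\le 2L$, and $\bar\uv_t$ has inner product at most $\eta$ in absolute value with $\bar\cv_t$ and with each $\xiv_\ell$, $\ell\in I_t$. By (b) and (a), these vectors are within $C\eta$ of $\kappa\ev_{t,*}$ and $\ev_{t,\ell}$ respectively. Hence $|\ip{\bar\uv_t,\ev_{t,\ell}}|\le C\eta$ for every $\ell\in\{*\}\cup I_t$. Bessel's inequality and \eqref{eq:denoise} now give
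\[
|\omega'|\le\norm{\uv_t-\bar\uv_t}+C\eta'\le C(\Delta_t+\eta').
\]

\emph{The part $\omega''$ has the right length.} Since $|\omega|=\norm{\uv_t}$, we get from (d) and \eqref{eq:denoise} that
\[
\big||\omega''|-b_{t+1}\big|\le|\omega'|+\norm{\uv_t-\bar\uv_t}+L\eta\le C(\Delta_t+\eta').
\]

Choose a unit vector $\theta^+\in\RR^{I_{t+1}}$ with $\omega''=|\omega''|\theta^+$. In \eqref{eq:expand}, drop $\omega'$, replace $\omega''$ by $b_{t+1}\theta^+$, and use (a) to replace $\ev_{t+1,\ell}$ by $\xiv_\ell$ for $\ell\in I_{t+1}$. Also use (b) to replace $\cv_{t+1}$ by $\bar\cv_{t+1}$. The result is $\bar\qv_{t+1}(\theta^+)$, and the total cost is
\[
\norm{\qv_{t+1}-\bar\qv_{t+1}(\theta^+)}\le|\omega'|+\big||\omega''|-b_{t+1}\big|+b_{t+1}\eta'+C|a_{t+1}|\eta\le C(\Delta_t+\eta').
\]
For the output channel of VAMP, we have $\qv_{t+1}^\out-\bar\qv_{t+1}^\out=\cv_{t+1}^\out-\bar\cv_{t+1}^\out$ at odd times $t+1$, so the same bound follows directly from (b). Together with \eqref{eq:denoise}, this proves \eqref{eq:recursion}. \qed

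\section{Useful Lemmas}\label{sec:useful}

We use two textbook facts. Gaussian integration by parts states that $\E[ZF(Z)]=\E F'(Z)$ for $Z\sim N(0,1)$ and Lipschitz $F$. Bernstein's inequality \cite[Section 2.8]{Ve} states that, for independent $X_1,\dots,X_n$ with $\norm{X_i}_{\psi_1}\le B$ and for $x>0$,
\begin{equation}\label{eq:bern}
\P\Big(\Big|\frac1n\sum_{i=1}^n(X_i-\E X_i)\Big|>x\Big)\le2\exp\Big(-cn\min\Big\{\frac{x^2}{B^2},\frac xB\Big\}\Big).
\end{equation}
Here and below, $c>0$ denotes an absolute constant. The following uniform version is a standard chaining estimate, which we prove for completeness.

\begin{lem}\label{lem:uniform}
Let $\Theta$ be a subset of the ball of radius $2$ in $\RR^D$. Let $F_1,\dots,F_n$ be independent random functions on $\Theta$ such that $|F_i(\theta)|\le H_i$ and $|F_i(\theta)-F_i(\theta')|\le H_i|\theta-\theta'|$, where $\norm{H_i}_{\psi_1}\le B$. Then, for $0<\eta\le B$,
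\[
\P\Big(\sup_{\theta\in\Theta}\Big|\frac1n\sum_{i=1}^n\big(F_i(\theta)-\E F_i(\theta)\big)\Big|>\eta\Big)\le4\cdot5^D e^{-cn\eta^2/B^2}.
\]
\end{lem}

\begin{proof}
Let $G(\theta)$ be the centered average. For $m\ge0$, let $\mathcal N_m$ be a maximal $2^{-m}$-separated subset of $\Theta$. Comparing volumes shows that it has at most $(1+2^{m+2})^D\le5^{D(m+1)}$ points. For $m\ge1$ and $\theta\in\mathcal N_m$, choose $\theta^-\in\mathcal N_{m-1}$ within $2^{1-m}$ of $\theta$, and put $G_m(\theta)=G(\theta)-G(\theta^-)$. Put $G_0=G$. Applying \eqref{eq:bern} with $2^{1-m}B$ in place of $B$ gives
\[
\P\big(|G_m(\theta)|>(m+1)2^{-m}\eta/4\big)\le2e^{-c(m+1)n\eta^2/B^2}.
\]
Let $p=5^De^{-cn\eta^2/B^2}$. We may assume $p\le1/2$, since otherwise the claim is trivial. The probability that any of these events occurs is then at most $2\sum_{m\ge0}p^{m+1}\le4p$. If none occurs, telescoping and $\sum_{m\ge0}(m+1)2^{-m}=4$ show that $|G|\le\eta$ on $\bigcup_m\mathcal N_m$. This set is dense in $\Theta$, and $G$ is continuous.
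\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} M.~Bayati and A.~Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans.\ Inf.\ Theory} 57, 2011.

\bibitem{Bo} E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm.\ Math.\ Phys.} 325, 2014.

\bibitem{CR} C.~Cademartori and C.~Rush. A non-asymptotic analysis of generalized approximate message passing algorithms with right rotationally invariant designs. arXiv:2302.00088, February 2023. A later version appeared in \emph{IEEE Trans.\ Inf.\ Theory}, 2024; all comparisons here are with the February 2023 text.

\bibitem{CC} B.~\c{C}akmak and G.~Caire. Multi-source approximate message passing with random semi-unitary dictionaries. arXiv:2410.13021, 2024.

\bibitem{CYFCL} B.~\c{C}akmak, H.~Yan, A.~Fengler, G.~Caire and L.~Liu. An orthogonal approximate message passing framework for multiuser communications. arXiv:2606.26777, 2026.

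\bibitem{CSX} Y.~Chen, Y.~Shen and X.~Xu. Approximate message passing with random initialization for phase retrieval. arXiv:2608.01654, 2026.

\bibitem{DMM} D.~L.~Donoho, A.~Maleki and A.~Montanari. Message-passing algorithms for compressed sensing. \emph{Proc.\ Natl.\ Acad.\ Sci.} 106, 2009.

\bibitem{LW22} G.~Li and Y.~Wei. A non-asymptotic framework for approximate message passing in spiked models. arXiv:2208.03313, 2022.

\bibitem{LW24} G.~Li and Y.~Wei. A non-asymptotic distributional theory of approximate message passing for sparse and robust regression. arXiv:2401.03923, 2024.

\bibitem{LAP} S.~X.~Liu, T.~Adhikari and P.~Pandit. Precise asymptotics of non-convex M-estimators. arXiv:2611.30798, 2026.

\bibitem{Lu} Y.~M.~Lu. Householder Dice: a matrix-free algorithm for simulating dynamics on Gaussian and random orthogonal ensembles. arXiv:2101.07464, 2021.

\bibitem{MP} J.~Ma and L.~Ping. Orthogonal AMP. \emph{IEEE Access} 5, 2017.

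\bibitem{RSF} S.~Rangan, P.~Schniter and A.~K.~Fletcher. Vector approximate message passing. \emph{IEEE Trans.\ Inf.\ Theory} 65, 2019.

\bibitem{Re} G.~Reeves. Dimension-free bounds for generalized first-order methods via Gaussian coupling. arXiv:2508.10782, 2025.

\bibitem{RV} C.~Rush and R.~Venkataramanan. Finite sample analysis of approximate message passing algorithms. \emph{IEEE Trans.\ Inf.\ Theory} 64, 2018.

\bibitem{SRF} P.~Schniter, S.~Rangan and A.~K.~Fletcher. Vector approximate message passing for the generalized linear model. arXiv:1612.01186, 2016.

\bibitem{TK} T.~Takahashi and Y.~Kabashima. Macroscopic analysis of vector approximate message passing in a model mismatch setting. arXiv:2001.02824, 2020.

\bibitem{Ta} K.~Takeuchi. Rigorous dynamics of expectation-propagation-based signal recovery from unitarily invariant measurements. \emph{IEEE Trans.\ Inf.\ Theory} 66, 2020.

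\bibitem{Ve} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
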